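\documentclass[prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\begin{document}
\title{Stable Solitary Waves of Arbitrary Velocity in Optical Fibers with Higher Order Dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonlinear Schr\"odinger equation with second, third and negative fourth order dispersion is shown to have stable solitary waves of every velocity, whatever the second and third order coefficients. Apart from at most finitely many pulse energies, which do not depend on the velocity, each pulse that minimizes the Hamiltonian in the moving frame is orbitally stable. For pure quartic dispersion no energy is excluded. The proof requires neither uniqueness of the pulse, nor a spectral hypothesis, nor a slope condition. An exact identity also shows that the known ${\rm sech}^2$ soliton is the only minimizer, up to position and phase, at its own energy and velocity.
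\end{abstract}

\maketitle

Negative fourth order dispersion can balance the Kerr effect in an optical waveguide, and the resulting quartic solitons have been observed \cite{BR}. An exact ${\rm sech}^2$ pulse was found by Karlsson and H\"o\"ok \cite{KaH} and extended to nonzero third order dispersion by Kruglov and Harvey \cite{KH}. It requires $\beta_2<0$, $\beta_4<0$ and $2\beta_2\beta_4>\beta_3^2$, and the fiber fixes both its energy and its velocity. Its stability was argued in \cite{KH} from the boundedness of the Hamiltonian, following \cite{ZK}. For $\beta_3=0$ orbital stability was proven by Natali and Pastor \cite{NP}. Families of real profiles have been computed \cite{Tam}, and uniqueness theorems are available for positive profiles \cite{AT,U26}. Stability has been proven for the set of minimizers as a whole \cite{Bon,FJMM}, and for individual real profiles under nondegeneracy and slope hypotheses \cite{Bon,PA}.

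Less is known at other velocities, where the lack of Galilean invariance makes the profile equation complex. Moving pure-quartic solitons were studied in \cite{Wid}. Tsoy and Suyunov \cite{TS} gave approximate and numerical evidence for stable moving solitons with all three dispersion terms and either sign of $\beta_2$; see also \cite{MD}. Existence and symmetry of moving profiles are proven in \cite{BLSS}. The method of Cazenave and Lions \cite{CL} keeps a perturbed pulse near the set of all minimizers, but it allows a drift through a continuum of different shapes. To our knowledge the stability of the individual moving solitons has not been proven.

In this paper we prove it for every $\beta_2$ and $\beta_3$, every velocity, and all but finitely many energies. We exclude a continuum of shapes by joining the halves of two solitons and by using real analyticity. Analyticity has served a related purpose for second order equations \cite{LRN,WW}, where a unique nondegenerate branch of solutions is known beforehand. No such branch is assumed here. We also locate the ${\rm sech}^2$ soliton within the stable family.

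The envelope $\psi(z,\tau)$ in a lossless fiber obeys
\begin{equation}
i\psi_z=\alpha\psi_{\tau\tau}+i\sigma\psi_{\tau\tau\tau}-\epsilon\psi_{\tau\tau\tau\tau}-\gamma|\psi|^2\psi,
\label{nls}
\end{equation}
with $\alpha=\beta_2/2$, $\sigma=\beta_3/6$ and $\epsilon=\beta_4/24$. We assume only that $\beta_4<0$ and $\gamma>0$. A hat denotes the unitary Fourier transform with kernel $e^{-i\Omega\tau}$. The equation conserves the energy ${\rm E}=\int|\psi|^2d\tau$, the momentum $J=\int\Omega|\hat\psi|^2d\Omega$ and the Hamiltonian
\[
{\cal H}=\int(-\epsilon\Omega^4+\sigma\Omega^3-\alpha\Omega^2)|\hat\psi|^2d\Omega-\frac{\gamma}{2}\int|\psi|^4d\tau .
\]
A \emph{ground state} of energy ${\rm E}>0$ and inverse velocity ${\rm v}^{-1}\in\mathbb R$ is a minimizer $f$ of ${\cal H}-{\rm v}^{-1}J$ among functions of energy ${\rm E}$ in the Sobolev space $H^2(\mathbb R)$. It gives a solitary wave $f(\tau-{\rm v}^{-1}z)e^{i\kappa z}$. We call it \emph{stable} if, for each $r>0$, all solutions with $\psi(0,\cdot)$ sufficiently close to $f$ in $H^2$ satisfy
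\[
\sup_{z}\,\inf_{\eta,\phi}\|\psi(z,\cdot)-e^{i\phi}f(\cdot-\eta)\|_{H^2}<r .
\]
The relevant parameters are
\begin{equation}
b=\frac{6(2\beta_2\beta_4-\beta_3^2)}{\beta_4^2},\quad
c=\frac{{\rm v}^{-1}-{\rm v}_0^{-1}}{|\epsilon|},\quad
M=\frac{\gamma{\rm E}}{|\epsilon|},
\label{par}
\end{equation}
where ${\rm v}_0^{-1}=\sigma(\sigma^2-4\alpha\epsilon)/(8\epsilon^2)$ is the inverse velocity found in \cite{KH}. Our results are the following.

(I) \emph{Ground states exist for all ${\rm E}$ and ${\rm v}^{-1}$. There is a finite set $\Sigma$ of nonzero real numbers, independent of all parameters, such that whenever}
\begin{equation}
bM^{-2/3}\notin\Sigma,
\label{crit}
\end{equation}
\emph{every ground state of every velocity is stable.}

(II) \emph{Condition (\ref{crit}) is not needed if $c=0$, or if $|b|^{3/2}+|c|>RM$, where $R$ is an absolute constant.}

(III) \emph{For $b>0$, $c=0$ and $M=4b^{3/2}/\sqrt5$, the only ground state, up to position and phase, is the ${\rm sech}^2$ soliton of \cite{KH}.}

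Thus a given fiber has at most finitely many excluded energies. It has none if $2\beta_2\beta_4=\beta_3^2$, which includes pure quartic dispersion.

To prove these statements we first remove the third derivative. Put $\Omega_0=\sigma/(4\epsilon)$, $\kappa_0=\epsilon\Omega_0^4-\sigma\Omega_0^3+\alpha\Omega_0^2$ and
\[
\psi=\sqrt{|\epsilon|/\gamma}\;e^{i(\Omega_0\tau+\kappa_0z)}U(t,x),
\]
with $t=|\epsilon|z$ and $x=\tau-{\rm v}_0^{-1}z$. Equation (\ref{nls}) becomes
\begin{equation}
iU_t=U_{xxxx}-bU_{xx}-|U|^2U .
\label{red}
\end{equation}
Ground states become the minimizers, subject to $\int|u|^2=M$, of
\begin{equation}
F(u)=I_2+bI_1-c\Pi-\tfrac12N,
\label{F}
\end{equation}
where $I_2=\int|u''|^2$, $I_1=\int|u'|^2$, $\Pi={\rm Im}\int u^*u'$ and $N=\int|u|^4$. We write $\lambda=(b,c,M)$ and denote the infimum by $e(\lambda)$. The map $u\mapsto s^2u(sx)$ multiplies $F$ by $s^7$ under the scaling
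\begin{equation}
(b,c,M)\mapsto(s^2b,s^3c,s^3M),\qquad s>0.
\label{scale}
\end{equation}
The bounds $\Pi^2\le MI_1$, $I_1^2\le MI_2$ and $N\le M^{7/4}I_2^{1/4}$ show that $e$ is finite and that $F$ and $M$ control the $H^2$ norm. Since $H^2$ is an algebra, Eq.~(\ref{red}) is locally well posed there, and the conservation laws make its solutions global.

The proof of (I) and (II) has seven steps. The first two use known arguments, from \cite{CL} and \cite{BLSS} respectively.

(a) \emph{Every minimizing sequence has a subsequence that converges in $H^2$, after translations, to a ground state.}

Let $p(\xi)=\xi^4+b\xi^2-c\xi$ take its least value $p_0$ at $\xi_0$. The quadratic part of $F_0=F-p_0\int|u|^2$ is nonnegative. Let $g(M)=e-p_0M$ be the infimum of $F_0$. On the functions $s^{1/2}\varphi(sx)e^{i\xi_0x}$ the quadratic part is $O(s^2)$ as $s\to0$, while $N$ is proportional to $s$. Hence $g(M)<0$. For $0<\theta\le1$ we have $F_0(\theta^{-1/2}u)\le\theta^{-2}F_0(u)$, so $g(\theta M)\ge\theta^2g(M)$.

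A minimizing sequence $u_n$ is bounded in $H^2$. Since $g(M)<0$, both $N(u_n)$ and $\sup|u_n|$ stay away from zero. After translations a subsequence therefore has a weak limit $u$ with $\int|u|^2=\theta M>0$. The Brezis--Lieb lemma \cite{BL} gives $F_0(u_n)=F_0(u)+F_0(u_n-u)+o(1)$, so
\[
g(M)\ge[\theta^2+(1-\theta)^2]\,g(M).
\]
This forces $\theta=1$. Then $u_n\to u$ in $L^2$ and $L^4$, and $u$ is a minimizer. The quadratic parts converge as well, which gives convergence in $H^2$ and proves (a).

A ground state satisfies
\begin{equation}
Pu\equiv u''''-bu''+icu'+\omega u=|u|^2u,
\label{EL}
\end{equation}
where $P$ has the symbol $P(\xi)=p(\xi)+\omega$. Multiplication by $u^*$ and integration give
\begin{equation}
\langle u,Pu\rangle=N(u),\qquad \omega M=\tfrac12N(u)-e(\lambda).
\label{om}
\end{equation}
In particular $(\omega+p_0)M=N/2-g(M)>0$, so $P(\xi)>0$. If $\int|w|^2=M$, then $F(w)\ge F(u)$ reads $\langle w,Pw\rangle\ge[N(u)+N(w)]/2$. By homogeneity it follows that
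\begin{equation}
\langle w,Pw\rangle\ge\sqrt{N(u)N(w)}\quad\mbox{for all }w\in H^2 .
\label{sharp}
\end{equation}
This is the known fact that such minimizers also minimize the action \cite{FJMM,DST}.

(b) \emph{After a translation and a change of phase, every ground state has $\hat u>0$.}

By Eq.~(\ref{EL}), $\hat u$ is continuous. We have
\[
2\pi N=\int\hat u(\xi_1)\hat u(\xi_2)\hat u^*(\xi_3)\hat u^*(\xi_1+\xi_2-\xi_3)\,d^3\xi .
\]
Replacing $\hat u$ by $|\hat u|$ does not decrease $N$ and preserves the quadratic terms, so it produces another ground state. The Fourier transform of Eq.~(\ref{EL}) for this state shows that the open set $O=\{\hat u\ne0\}$ contains $O+O-O$. As $O-O$ contains an interval around zero, $O=\mathbb R$. Since $N$ cannot have increased, the integrand above is everywhere positive. Thus $\chi=\hat u/|\hat u|$ satisfies $\chi(\xi_1)\chi(\xi_2)=\chi(0)\chi(\xi_1+\xi_2)$. Hence $\chi=e^{i(\phi-\eta\xi)}$, which proves (b).

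Let $K(\lambda)$ be the set of ground states with $\hat u>0$. It lies in the real Hilbert space
\[
X=\{u\in H^2:\ u(-x)=u^*(x)\},
\]
and the ground states in $X$ are exactly the elements of $\pm K(\lambda)$. If $\lambda_n\to\lambda$, ground states for $\lambda_n$ form, after normalization, a minimizing sequence for $\lambda$. Since the operation $\hat u\mapsto|\hat u|$ is continuous on $H^2$, step (a) shows that the pairs $(u,\lambda)$ with $u\in K(\lambda)$ form a compact set when $\lambda$ ranges over a compact subset of $\{M>0\}$. On $K(\lambda)$ we have $u(0)>0$, and the local frequency at the peak,
\[
k(u)=-iu'(0)/u(0),
\]
is real and continuous.

(c) \emph{Two elements of $K(\lambda)$ with the same $N$ and the same $k$ coincide.}

Call them $u$ and $\tilde u$. By Eq.~(\ref{om}) they have the same operator $P$. Put $s=u(0)/\tilde u(0)>0$, and define $w=u$ for $x<0$ and $w=s\tilde u$ for $x\ge0$. Both $w$ and $w'$ are continuous at zero, so $w\in H^2$. For functions in $X$ the densities $|u''|^2$, $|u'|^2$, ${\rm Im}\,u^*u'$ and $|u|^2$ are even. Therefore
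\[
\langle w,Pw\rangle=\tfrac12(1+s^2)N,\qquad N(w)=\tfrac12(1+s^4)N .
\]
Inequality (\ref{sharp}) becomes $(1-s^2)^2\le0$, so $s=1$. Now $\int|w|^2=M$ and $F(w)=e$, so $w$ is a ground state and solves Eq.~(\ref{EL}) with the same $\omega$. It agrees with each of $u$ and $\tilde u$ on a half-line. Uniqueness for ordinary differential equations gives $u=w=\tilde u$.

We next describe the solutions by finitely many analytic equations. Where $P(\xi)>0$, the map
\[
(u,\omega,\lambda)\mapsto\Big(u-P^{-1}(|u|^2u),\ \textstyle\int|u|^2-M\Big)\in X\times\mathbb R
\]
is real analytic in $u\in X$, $\omega$ and $\lambda$. Its derivative in $(u,\omega)$ is the identity plus a compact operator, because $u$ vanishes at infinity. The analytic Lyapunov--Schmidt reduction \cite{BT} therefore applies. Near any zero of the map, all its zeros are given by
\begin{equation}
u=u(q,\lambda),\quad\omega=\omega(q,\lambda),\quad G(q,\lambda)=0 .
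\label{chart}
\end{equation}
Here $q\in\mathbb R^m$ is the component of the increment of $(u,\omega)$ in the kernel of the derivative, $G$ takes values in $\mathbb R^m$, and all three functions are analytic. Since a solution $u$ determines $\omega$, distinct solutions $q$ at fixed $\lambda$ give distinct $u$.

(d) \emph{Let $Z$ be $K(\lambda)$, or a level set of $N$ or of $\Pi$ in $K(\lambda)$. Let $\ell$ be a continuous real function on $Z$. If $Z$ is infinite, it contains distinct, arbitrarily close points with equal $\ell$.}

The reason is the classical fact that a real analytic curve has no end points \cite{Sul}. The accumulation points of $Z$ form a nonempty compact set $Z'$. Let $u_0$ maximize $\ell$ on $Z'$. In the coordinates (\ref{chart}) centered at $u_0$, the set $Z$ is given by analytic equations: $G=0$, $F=e(\lambda)$ and the level condition, if any. Indeed, a ground state in $X$ near $u_0$ has $u(0)>0$ and so belongs to $K(\lambda)$.

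The point $q=0$ is not isolated in this set. By the curve selection lemma \cite{Loj} there is a nonconstant arc $q(s)$, analytic near $s=0$, with $q(0)=0$, that satisfies the equations for $s\ge0$. Reparametrize it so that one coordinate equals $\pm s^n$. If $q(s)$ is even, take $s^2$ as the new parameter, and repeat until it is not even. This takes finitely many steps, since $n$ is halved each time. Now $q(s)=q(s')$ implies $s'=\pm s$, while $q(s)\ne q(-s)$ for small $s\ne0$. So the arc is injective near zero.

By the identity theorem the arc satisfies the equations for both signs of $s$, and hence lies in $Z'$. Along it, $\ell$ has a maximum at the interior point $s=0$. By the intermediate value theorem $\ell$ is not injective on any interval around that point. This proves (d).

Taking $\ell=k$ and using (c), we conclude that
\begin{equation}
\mbox{every level set of $N$ in $K(\lambda)$ is finite.}
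\label{fin}
\end{equation}
The quantity $N$ is not conserved in propagation, but $\Pi$ is. We call $\lambda$ \emph{exceptional} if some level set of $\Pi$ in $K(\lambda)$ is infinite. This property is invariant under the scaling (\ref{scale}).

(e) \emph{If $\lambda$ is not exceptional, every ground state is stable. No $\lambda$ with $b=0$ or $c=0$ is exceptional.}

Let $U_n$ be solutions of Eq.~(\ref{red}) with $U_n(0)\to u\in K(\lambda)$. For any times $t_n$, the normalized functions $U_n(t_n)$ form a minimizing sequence whose momenta tend to $\Pi(u)$. By (a) and (b), $U_n(t)$ approaches, uniformly in $t$, the union of the translation and phase orbits of those $u_j\in K(\lambda)$ with $\Pi(u_j)=\Pi(u)$. There are finitely many of them. Comparing moduli of Fourier transforms shows that two such orbits are at least $\|u_i-u_j\|_{L^2}>0$ apart. By continuity in $t$, $U_n(t)$ stays near the orbit of $u$. This is stability.

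Stationarity of $F$ under $u\mapsto s^{1/2}u(sx)$ gives $4I_2+2bI_1-c\Pi=N/2$. Eliminating $I_2$ by Eq.~(\ref{F}), we find
\begin{equation}
\tfrac32N=2bI_1-3c\Pi-4e(\lambda).
\label{vir}
\end{equation}
For $b=0$ the momentum thus determines $N$, and (\ref{fin}) shows that $\lambda$ is not exceptional.

For $c=0$ the operator $P$ is real. Apply (\ref{sharp}) to the real and imaginary parts $u_R$, $u_I$ of $u\in K(\lambda)$ and add. The result is $\|u_R^2+u_I^2\|_{L^2}\ge\|u_R^2\|_{L^2}+\|u_I^2\|_{L^2}$, so $u_I^2$ is a multiple of $u_R^2$. As $u_I(0)=0<u_R(0)$, the profile is real and $k=0$. Step (d) with $\ell=N$, together with (c), now shows that $K(\lambda)$ is finite. This proves (e).

(f) \emph{There is an $R$ such that $\lambda$ is not exceptional when $|b|^{3/2}+|c|>RM$.}

This is the weakly nonlinear regime, in which a soliton can have one or two carrier frequencies. If the claim fails, scaling gives exceptional $\lambda_n$ with $M_n\to0$ and $(b_n,c_n)\to(b,c)\ne(0,0)$. We pass to subsequences freely, and $C$ denotes positive constants independent of $n$.

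By (d) there are distinct $u_n,\tilde u_n\in K(\lambda_n)$ with equal $\Pi$ and equal $k$. Let $P_n$ be the operator belonging to $u_n$, and put
\[
\nu=\nu_n=\big[\min_\xi P_n(\xi)\big]^{1/2},\quad\|w\|_n^2=\nu^{-3}\langle w,P_nw\rangle .
\]
Since $K(\lambda_n)$ is compact, the pairs can be chosen so close that $\delta_n=\|u_n-\tilde u_n\|_n\to0$. Define $h_n=(u_n-\tilde u_n)/\delta_n$.

For $u_n$, the Schwarz inequality and Eq.~(\ref{om}) give
\[
\nu^2M_n\le N\le M_nu_n(0)^2\le\frac{M_nN}{2\pi}\int\frac{d\xi}{P_n(\xi)} .
\]
Hence $u_n(0)\ge\nu$. Also $\int d\xi/P_n\to\infty$, so $\nu\to0$.

The limit polynomial $p$ has no cubic term. It therefore has either one global minimum $\xi_1$ or two, $\xi_1=-\xi_2$. The number $d=p''(\xi_j)/2$ is independent of $j$. It is positive, since otherwise $p-p_0=(\xi-\xi_1)^4$ and $b=c=0$. Let $\xi_{nj}\to\xi_j$ be the nearby local minima of $P_n$, labeled so that $\xi_{n1}$ is global. We define the envelopes $w_j$ of a function $w$ by
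\begin{equation}
w(x)=\nu\sum_je^{i\xi_{nj}x}w_j(y),\qquad y=\nu x .
\label{env}
\end{equation}
If there are two terms, the $j$th is the part of $w$ whose frequencies have the sign of $\xi_j$. Then
\[
\|w\|_n^2=\sum_j\int P_{nj}(\zeta)|\hat w_j(\zeta)|^2d\zeta,
\]
where $P_{nj}(\zeta)=\nu^{-2}P_n(\xi_{nj}+\nu\zeta)$. We may assume that $P_{nj}(0)\to\omega_j\in[1,\infty]$, with $\omega_1=1$.

The difference $P_n(\xi)-P_n(\xi_{nj})$ is $(\xi-\xi_{nj})^2$ times a monic quadratic, whose limit is positive on the closed $j$th frequency range. So on that range
\begin{equation}
P_{nj}(\zeta)\ge P_{nj}(0)+C^{-1}\zeta^2(1+\nu^2\zeta^2),
\label{low}
\end{equation}
and $P_{nj}(\zeta)-P_{nj}(0)\to d\zeta^2$ locally uniformly. By (\ref{low}), a bound on $\|w\|_n$ bounds the envelopes in $H^1$. With the Schwarz inequality it also gives $\nu w_j'(0)=O(\nu^{1/2})$.

We use test functions (\ref{env}) with fixed envelopes $\varphi_j$, where $\hat\varphi_j\in C_c^\infty$ and $\varphi_2=0$ if $\omega_2=\infty$. Inserting one of them in (\ref{sharp}) shows that $\|u_n\|_n^2=\nu^{-3}N(u_n)$ is bounded. Let $N_*$ be its limit. The envelopes $u_{nj}$ and $h_{nj}$ converge weakly in $H^1$, and locally uniformly, to limits $A_j$ and $B_j$. If $\omega_2=\infty$, the second envelopes tend to zero in $L^2$. In that case, and in the case of one minimum, we set $A_2=B_2=0$ and omit $j=2$ below.

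Now pass to the limit in the weak form of Eq.~(\ref{EL}) and in (\ref{sharp}). Terms containing a nonzero power of $e^{i(\xi_{n1}-\xi_{n2})y/\nu}$ disappear by the Riemann--Lebesgue lemma. With $l$ denoting the other index, we obtain
\begin{gather}
L_jA_j=0,\quad L_j=-d\,\partial_y^2+\omega_j-|A_j|^2-2|A_l|^2,
\label{cnls}\\
Q(\varphi)\ge\sqrt{N_*N_\infty(\varphi)},
\label{sharp2}
\end{gather}
where
\begin{align*}
Q(\varphi)&=\textstyle\sum_j\int(d|\varphi_j'|^2+\omega_j|\varphi_j|^2),\\
N_\infty(\varphi)&=\textstyle\int(|\varphi_1|^4+4|\varphi_1\varphi_2|^2+|\varphi_2|^4).
\end{align*}
By density (\ref{sharp2}) holds for all $\varphi_j\in H^1$. We have $A\ne0$ because $\sum_jA_j(0)\ge1$, and Eq.~(\ref{cnls}) gives $Q(A)=N_\infty(A)$. Hence $Q(A)\ge N_*$. The weakly convergent functions $P_{nj}^{1/2}\hat u_{nj}$ thus lose no norm in the limit. So $Q(A)=N_*$, and both $u_{nj}$ and $\tilde u_{nj}$ converge to $A_j$ strongly in $L^2$.

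The $A_j$ are smooth and decay exponentially. Since $\hat A_j\ge0$, a nonzero component has $A_j(0)>0>A_j''(0)$. The $L^2$ kernel of the real operator $L_j$ has dimension at most one, so $A_j$ is real and even.

Subtracting the equations for $u_n$ and $\tilde u_n$ gives
\begin{equation}
P_nh_n=(|u_n|^2+\tilde u_nu_n^*)h_n+\tilde u_n^2h_n^*-\nu^2\mu_n\tilde u_n,
\label{diff}
\end{equation}
where $\nu^2\mu_n=[N(u_n)-N(\tilde u_n)]/(2M_n\delta_n)$ by Eq.~(\ref{om}). The numerator is $O(\nu^3\delta_n)$ and $M_n\ge\nu/C$, so we may assume that $\mu_n\to\mu$. Pairing Eq.~(\ref{diff}) with $\nu^{-3}h_n$ and using the uniform bounds on the envelopes yields
\[
1\le C\sum_{i,j}\int(|u_{ni}|+|\tilde u_{ni}|)\,|h_{nj}|\,dy .
\]
By the strong convergence just proven, the right side would tend to zero if $B=0$. Hence $B\ne0$. The limit of Eq.~(\ref{diff}) is
\begin{equation}
({\cal L}B)_j\equiv L_jB_j-2A_j{\rm Re}(A_jB_j+2A_lB_l)=-\mu A_j .
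\label{lin}
\end{equation}

Since $\hat B_j$ is real, ${\rm Im}\,B_j$ is an odd element of the kernel of $L_j$. If $A_j\ne0$, that kernel is spanned by the even function $A_j$. If $A_j=0$, expanding (\ref{sharp2}) at $A$ to second order in the $j$th component gives $L_j\ge0$. A nonzero kernel element is then a lowest eigenfunction and cannot be odd. In both cases $B_j$ is real and even.

We now use the three quantities shared by $u_n$ and $\tilde u_n$. Equality of $M$ and of $\Pi$ gives in the limit $\sum_j\int A_jB_j=\sum_j\xi_j\int A_jB_j=0$. Hence $\int A_jB_j=0$ for each $j$. Rescaling Eq.~(\ref{cnls}) shows that $[{\cal L}(A+yA')]_j=-2\omega_jA_j$. The operator ${\cal L}$ is symmetric, so pairing Eq.~(\ref{lin}) with $A+yA'$ gives
\[
\frac{\mu}{2}\sum_j\int A_j^2=2\sum_j\omega_j\int A_jB_j=0 .
\]
Thus ${\cal L}B=0={\cal L}A'$. The Wronskian $\sum_j(A_j'B_j'-A_j''B_j)$ is then constant and integrable, hence zero. At $y=0$ this reads
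\begin{equation}
\textstyle\sum_jA_j''(0)B_j(0)=0 .
\label{wr}
\end{equation}

Equality of $k$ means that $u_n'(0)=ik_nu_n(0)$ and $h_n'(0)=ik_nh_n(0)$. By Eq.~(\ref{env}), $k_n$ has a finite limit $k_*$ and
\[
\textstyle\sum_j(\xi_j-k_*)A_j(0)=\sum_j(\xi_j-k_*)B_j(0)=0 .
\]
With two components this makes $B(0)$ a multiple of $A(0)$, and with one component that is automatic. Since $\sum_jA_j''(0)A_j(0)<0$, Eq.~(\ref{wr}) forces $B(0)=0$. Also $B'(0)=0$ by evenness. The differential equation ${\cal L}B=0$ now gives $B=0$. This contradiction proves (f).

(g) \emph{Let $\Sigma$ be the set of $b$ such that $(b,c,1)$ is exceptional for some $c$. Then $\Sigma$ is finite.}

We use the globally subanalytic sets, called definable below, which have the following properties \cite{vdDM}. They include the semialgebraic sets and all subsets of a compact box given by finitely many equations and inequalities that are analytic near the box. They are closed under finite unions, complements, products and projections. A definable subset of $\mathbb R$ is a finite union of points and intervals. A definable family of nonempty sets has a definable selection, and a definable function on an interval is differentiable except at finitely many points.

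Set $M=1$. By (f) we may confine $(b,c)$ to a compact rectangle. The corresponding triples $(u,\omega,\lambda)$ with $u\in K(\lambda)$ form a compact set. Cover it by finitely many charts (\ref{chart}), each restricted to a compact box. The values $(b,c,F,\Pi,N)$ taken by all solutions in these charts, over this rectangle, form a definable set. Its points with the least $F$ for given $(b,c)$ form a definable set $S$. This is exactly the set of values taken by ground states. In particular $e(b,c,1)$ is definable.

By (\ref{fin}), $(b,c,1)$ is exceptional exactly when, for some $\Pi$, infinitely many values of $N$ occur in $S$. By definability this means that these values contain an interval. That is a definable condition, so $\Sigma$ is definable.

Suppose that $\Sigma$ is infinite. Then it contains an interval, on which we can select a definable $c(b)$ with $(b,c(b),1)$ exceptional. Take an interior point $b_0$ at which $c(b)$ and $\bar e(b)=e(b,c(b),1)$ are differentiable. For any fixed ground state $u$ at that point, the function
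\[
b\mapsto I_2(u)+bI_1(u)-c(b)\Pi(u)-\tfrac12N(u)-\bar e(b)
\]
is nonnegative and vanishes at $b_0$. Its derivative vanishes there, so
\[
I_1(u)=c'(b_0)\Pi(u)+\bar e\,'(b_0).
\]
Thus $\Pi$ determines $I_1$, and by Eq.~(\ref{vir}) it determines $N$. By (\ref{fin}) the point $(b_0,c(b_0),1)$ is not exceptional. This contradiction proves (g).

Step (e) shows that $0\notin\Sigma$, and the scaling (\ref{scale}) takes $\lambda$ to $(bM^{-2/3},c/M,1)$. Statements (I) and (II) now follow from (a), (e), (f) and (g).

It remains to prove (III). By scaling we may take $\lambda=(20,0,160)$, for which the soliton of \cite{KH} is $\sqrt{120}\,{\rm sech}^2x$. We complete squares in the manner of Bogomolny \cite{Bog}, using the accumulated energy as a variable, as was done for a second order problem in \cite{BeL}. For any $u\in H^2$ with $\int|u|^2=160$, define $T(x)\in[-1,1]$ by
\[
\int_{-\infty}^x|u|^2=80+120T-40T^3 .
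\]
The function $T$ is continuous and nondecreasing, and it is $C^1$ on the interval where $|T|<1$. It is therefore absolutely continuous, with $|u|^2=120(1-T^2)T'$. Put
\[
V=u'+2Tu,\qquad W=u''+6Tu'+(2+6T^2)u .
\]
Direct expansion gives
\begin{align*}
&|W|^2+24(1-T^2)|V|^2\\
&\quad=|u''|^2+20|u'|^2+[64-60(1-T^2)^2]|u|^2\\
&\qquad+6T(|u'|^2)'+(2+6T^2)(|u|^2)''\\
&\qquad+(60T-12T^3)(|u|^2)' .
\end{align*}
After one integration by parts, the last three terms become
\[
-6T'|V|^2-60(1-T^2)T'|u|^2=-6T'|V|^2-\tfrac12|u|^4 .
\]
The integral of the term with the square bracket does not depend on $u$. It equals $10240-7200\int_{-1}^1(1-T^2)^3dT=25600/7$. We arrive at the identity
\begin{multline}
F(u)=-\frac{25600}{7}+\int|W|^2dx\\
+\int[24(1-T^2)+6T']\,|V|^2dx .
\label{bog}
\end{multline}
For $u=\sqrt{120}\,{\rm sech}^2x$ we have $T=\tanh x$ and $V=W=0$, so this pulse is a ground state.

Conversely, any ground state has $V=0$ on the interval where $|T|<1$. There $(|u|^2)'=-480T(1-T^2)T'$. Since $u$ tends to zero at the ends of the interval, $|u|^2=120(1-T^2)^2$. Hence $T'=1-T^2$ and $T=\tanh(x-\eta)$, and $V=0$ makes the phase constant. This proves (III).

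Note that the criteria $\beta_2<0$ and $2\beta_2\beta_4>\beta_3^2$ of \cite{KH} are needed for the ${\rm sech}^2$ shape, but not for stable propagation. The laboratory velocity $({\rm v}^{-1}+\beta_1)^{-1}$ of a stable pulse can be varied in a single fiber at fixed energy, as long as the spectrum stays in the band where Eq.~(\ref{nls}) is an adequate model. Our argument does not compute $\Sigma$, which may be empty, and it makes no claim of instability at the excluded energies. It also leaves open whether the moving ground state is unique.

In summary, negative fourth order dispersion and a focusing Kerr nonlinearity support orbitally stable solitary waves of every velocity, for any second and third order dispersion. Each ground state is stable at all but at most finitely many energies, and at every energy in the pure quartic case. The exact ${\rm sech}^2$ soliton is the member of this family with ${\rm v}={\rm v}_0$ and $M=4b^{3/2}/\sqrt5$.

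\end{document}
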